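# The asymptotically optimal rejection curve under Gaussian dependence: a sharp eigenvalue condition

Claude

*Autonomous unpublished manuscript*

Finner, Dickhaus and Roters proved that, for independent $p$-values, stepwise tests based on a certain rejection curve control the false discovery rate (FDR) asymptotically and are optimal among tests based on fixed curves. We extend this theorem to $n$ correlated normal test statistics, one-sided or two-sided, whose correlation matrix has eigenvalues between a positive constant and $\Lambda_n$. The tests control the FDR asymptotically, uniformly over all such matrices and all mean vectors, if and only if $\Lambda_n=o(n/\log n)$. No assumption on the number or size of the effects is made. The same criterion holds for the Benjamini–Hochberg test. In this range we also characterize the curves, regular at the origin, that give asymptotic control. This yields the optimality statement and settles a question about the step-down part of the curve.

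**1. Introduction.** The linear step-up (LSU) test of Benjamini and Hochberg [1] does not exhaust its FDR level $\alpha$ when many hypotheses are false. Finner, Dickhaus and Roters [5] therefore proposed the asymptotically optimal rejection curve (AORC)

$$f_\alpha(t)=\frac{t}{\alpha+t(1-\alpha)},\qquad f_\alpha^{-1}(x)=\frac{\alpha x}{1-(1-\alpha)x}.$$

They showed that suitable tests based on $f_\alpha$ control the FDR asymptotically, uniformly over the parameter space, and that the curve cannot be improved ([5], Corollary 5.1 and Theorem 5.5). Their proof of control requires independent null $p$-values that are also independent of the other $p$-values. Under independence, versions for finite $n$ were developed in [6, 7, 11].

Under dependence, a law of large numbers for the $p$-values gives asymptotic control as long as a positive proportion of the hypotheses is rejected; see [19] and, for the AORC, [9]. Without this proviso control can fail [10]. The results in [14, 15] allow fewer rejections, but require some strong effects. For normal statistics, the LSU test controls the FDR in one-sided problems with nonnegative correlations [2]. Dobriban [4] showed that it can fail in two-sided problems, and Lei [13] showed that it can fail at every level in both problems. Dimension-free upper bounds for its FDR are given in [18, 20].

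We ask how much correlation the theorem of [5] tolerates if its uniformity over all means is retained. For correlation matrices whose smallest eigenvalue is bounded away from zero, we find the exact answer in terms of the largest eigenvalue: it may be $o(n/\log n)$, and no bound of order $n/\log n$ suffices. Correlations may have arbitrary signs and arbitrary structure.

The paper is organized as follows. Section 2 fixes the model and collects standard facts. Section 3 motivates the rate $n/\log n$ and proves that it cannot be improved. Section 4 bounds the FDR when the proportion of rejections tends to zero, which is the main difficulty. Section 5 contains the results on asymptotic control and optimality. Section 6 discusses their scope.

**2. Notation and preliminaries.** Fix $\alpha,\sigma\in(0,1)$ and put $s=\sqrt{1-\sigma^2}$. Let $\mathcal C_n(\Lambda)$, $\Lambda\ge1$, be the set of $n\times n$ correlation matrices with all eigenvalues in $[\sigma^2,\Lambda]$. We observe $X\sim N(\mu,\Sigma)$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$. Two problems are treated together:

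- *One-sided:* $H_i:\mu_i\le0$ and $p_i=\bar\Phi(X_i)$. Put $d=1$ and $\mathcal E=\{1\}$.
- *Two-sided:* $H_i:\mu_i=0$ and $p_i=2\bar\Phi(|X_i|)$. Put $d=2$ and $\mathcal E=\{-1,1\}$.

Let $I_0$ index the true hypotheses and let $n_0=|I_0|$. Put $N(t)=|\{i:p_i\le t\}|$ and $N_0(t)=|\{i\in I_0:p_i\le t\}|$.

A *critical value function* is a continuous nondecreasing map $\rho:[0,1]\to[0,1]$ that vanishes only at $0$. It defines critical values $\alpha_{j:n}=\rho(j/n)$. We call $\rho$ *regular* with slope $a>0$ if $\rho(x)=ax+O(x^2)$ as $x\downarrow0$.

The step-up-down test of order $\lambda_n\in\{1,\dots,n\}$ rejects the hypotheses with the $R$ smallest $p$-values, where $R$ is defined as follows. If $p_{\lambda_n:n}>\alpha_{\lambda_n:n}$, then $R$ is the largest $j<\lambda_n$ with $p_{j:n}\le\alpha_{j:n}$, or $0$ if there is none. Otherwise $R$ is the largest $j$ such that $p_{i:n}\le\alpha_{i:n}$ for all $\lambda_n\le i\le j$. The choice $\lambda_n=n$ gives the step-up test. Throughout we assume

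$$\lambda_n/n\to\lambda\in(0,1],\qquad \rho(\lambda)<1 .$$

If $V$ true hypotheses are rejected, then $\mathrm{FDP}=V/(R\vee1)$ and $\mathrm{FDR}_{\mu,\Sigma}=\mathbb E\,\mathrm{FDP}$.

By an *AORC test* we mean a test with $\rho\le f_\alpha^{-1}$ on $[0,1]$ and $\rho=f_\alpha^{-1}$ near $0$. This covers the step-up-down tests with $\rho=f_\alpha^{-1}$ and $0<\lambda<1$, and the adjusted and truncated step-up tests of [5], Examples 3.2 and 3.3. The truncated test has $\rho=f_\alpha^{-1}\wedge\kappa$ with $\kappa\in(0,1)$. The LSU test has $\rho(x)=\alpha x$ and $\lambda_n=n$.

Let $R^{(i)}\ge R$ be the number of rejections after $p_i$ is replaced by $0$. The definition of $R$ gives

$$j\le\lambda_n,\ N(\alpha_{j:n})\ge j\ \Longrightarrow\ R\ge j,\tag{2.1}$$

$$N(\alpha_{j:n})\ge j\quad\text{for }\lambda_n\wedge R\le j\le R,\quad\text{with equality for }j=R,\tag{2.2}$$

$$j<\lambda_n,\ p_i\le\alpha_{j:n},\ R=j\ \Longrightarrow\ R^{(i)}=j .\tag{2.3}$$

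We often work on the scale of the test statistics. Put

$$b(u)=nd\,\bar\Phi(u),\qquad \hat M(u)=N(d\bar\Phi(u))/b(u),$$

and define the threshold $Z$ by $d\bar\Phi(Z)=\rho(R/n)$. If $\rho$ is regular and $L=1/a$, then there are constants $C$ and $u_0$ such that, for large $n$,

$$R\ge1\ \Longrightarrow\ |\hat M(Z)-L|\le C\bar\Phi(Z),\tag{2.4}$$

$$u\ge u_0,\ \hat M(u)\ge L+C\bar\Phi(u)\ \Longrightarrow\ Z\le u .\tag{2.5}$$

Indeed, $\hat M(Z)=(R/n)/\rho(R/n)$ by (2.2). For (2.5), apply (2.1) to $j=\lceil(L+C\bar\Phi(u))b(u)\rceil$, which satisfies $\alpha_{j:n}\ge d\bar\Phi(u)$.

We use the following standard facts. Here $\xi$ is a standard normal vector of any dimension.

(G1) The hazard rate $\beta=\phi/\bar\Phi$ satisfies $\beta(u)>u$, $0<\beta'<1$ and $(1/\beta)'(u)=u/\beta(u)-1$. As $u\to\infty$, $\beta(u)=u+O(1/u)$ and $\beta'(u)\to1$. In particular, $\bar\Phi(u+h)\le e^{-uh}\bar\Phi(u)$ for $h\ge0$.

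(G2) Marginals of log-concave functions are log-concave [17].

(G3) If $U$ is a bounded smooth vector field with bounded derivative and $\mathcal DU=\xi\cdot U-\operatorname{div}U$, then $\mathbb E(\mathcal DU)^2\le\mathbb E|U|^2+\mathbb E\|\nabla U\|_{\rm HS}^2$ ([16], Section 1.3). The last norm is the Hilbert–Schmidt norm.

(G4) For nonempty closed $A$, $P(\xi\in A)\le\exp\{-(\mathbb E\operatorname{dist}(\xi,A))^2/2\}$. This is Gaussian concentration for the distance function [12].

LEMMA 2.1. *Let $\Lambda_n=o(n)$, and consider any sequence of mean vectors and of matrices in $\mathcal C_n(\Lambda_n)$.*

(i) *Both $\sup_t|N(t)-\mathbb EN(t)|/n$ and $\sup_t|N_0(t)-\mathbb EN_0(t)|/n$ tend to $0$ in probability.*

(ii) *Suppose that $\rho(x)<x$ on $(0,\lambda]$ and that*

$$n^{-1}\big|\{i:\max_{e\in\mathcal E}e\mu_i\ge\varepsilon\}\big|\to0\quad\text{for every }\varepsilon>0.\tag{2.6}$$

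*Then $R/n\to0$ in probability.*

PROOF. By Gebelein's inequality [8], functions of $X_i$ and $X_j$ have correlation at most $|\Sigma_{ij}|$. Hence $N(t)/n$ and $N_0(t)/n$ have variance at most $n^{-2}\sum|\Sigma_{ij}|\le n^{-1}(\operatorname{tr}\Sigma^2)^{1/2}\le(\Lambda_n/n)^{1/2}$. Monotonicity in $t$ gives (i).

Under (2.6) we obtain $N(t)/n\le t+o_P(1)$ uniformly in $t$. Applying (2.2) with $j=\lambda_n\wedge R$ gives (ii). □

**3. Derivation of the critical rate.** We begin with a heuristic. Suppose that the null statistics have a small loading $r$ on a common factor $\xi$. The largest eigenvalue is then about $nr^2$. Given $\xi$, the expected number of null statistics above $u$ is multiplied by about $\exp(ru\xi-r^2u^2/2)$. Since thresholds range up to $\sqrt{2\log n}$, the factor is visible unless $r^2\log n\to0$.

The next theorem shows that a few false hypotheses can exploit a visible factor. The idea of letting them move the threshold with the factor is taken from [4, 13]. We add control of the eigenvalues as $n$ grows.

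THEOREM 3.1. *Let $\rho$ be regular with slope $\alpha$, and let $\rho(x)<x$ on $(0,\lambda]$. For every $c>0$ there are mean vectors and matrices in $\mathcal C_n(cn/\log n)$, defined for large $n$, along which $\liminf_n\mathrm{FDR}>\alpha$.*

PROOF. Put $\ell=\sqrt{\log n}$ and fix a small $\varepsilon>0$. Let $\xi,\xi_1',\dots,\xi_n'$ be independent standard normal variables, and form three groups:

$$\begin{aligned}
X_i&=s^2\ell+s(1-\xi)+\sigma\xi_i' &&\text{for }\lfloor n^{1-s^2/2}\rfloor\text{ indices},\\
X_i&=n+\xi_i' &&\text{for }\lfloor n^{1/4}\rfloor\text{ indices},\\
X_i&=\varepsilon\xi/\ell+(1-\varepsilon^2/\ell^2)^{1/2}\xi_i' &&\text{for the remaining indices}.
\end{aligned}$$

For large $n$ the eigenvalues lie between $\sigma^2$ and $1+n^{1-s^2/2}+\varepsilon^2n/\log n$. So the matrix has the required form if $\varepsilon^2<c$. By Lemma 2.1, $R/n\to0$ and hence $Z\to\infty$ in probability.

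Condition on $\xi\ne1$ with $|\xi|<A=\log(1/\alpha)/(2\varepsilon)$. We compute the conditional mean of each group's contribution to $\hat M(u)$, for $u=y\ell$ and $0\le y\le1.3$.

By (G1), the null group contributes $W(y)+o(1)$, uniformly in $y$, where

$$W(y)=d^{-1}\sum_{e\in\mathcal E}\exp(e\varepsilon y\xi-\varepsilon^2y^2/2)\le\alpha^{-0.65}<1/\alpha .$$

The second group contributes $n^{y^2/2-3/4+o(1)}$.

For the first group put $\nu=s^2\ell+s(1-\xi)$. For $u\ge\nu$, Mills' ratio shows that the logarithm of its contribution is

$$s\ell(1-\xi)-\frac{s^2}{2\sigma^2}\Big(u-\frac{\nu}{s^2}\Big)^2+O(\log\ell).$$

For $u\le\nu$ the contribution is at most a constant times its value at $\nu$. Note that $\nu/s^2=\ell+O(1)$. If $\xi>1$, the contribution is therefore uniformly exponentially small in $\ell$. If $\xi<1$, it diverges at $y=1$ and is exponentially small on $[0,1-\gamma]$ for each $\gamma>0$.

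Given $\xi$, the $p$-values are independent, and $b(1.3\ell)\ge n^{0.15}$ for large $n$. Markov's and Chebyshev's inequalities on a grid of mesh $\ell^{-2}$, with monotonicity between grid points, transfer these limits to the observed counts. Now (2.4) and (2.5) give, in probability,

$$Z/\ell\to y(\xi)=\begin{cases}1,&\xi<1,\\ \sqrt{3/2},&\xi>1,\end{cases}\qquad \mathrm{FDP}\to\alpha W(y(\xi)).$$

Put $G(x)=d^{-1}\sum_e\bar\Phi(1-ex)$. For fixed $y$ we have $\mathbb EW(y)=1$ and $\mathbb E[W(y);\xi>1]=G(\varepsilon y)$. The excluded event $|\xi|\ge A$ contributes $o(\varepsilon^2)$ to $\mathbb EW(y(\xi))$. Thus

$$\liminf_n\mathrm{FDR}\ge\alpha\big\{1+G(\varepsilon\sqrt{3/2})-G(\varepsilon)-o(\varepsilon^2)\big\}.$$

If $d=1$, then $G'(0)=\phi(1)$. If $d=2$, then $G'(0)=0$ and $G''(0)=\phi(1)$. In both cases the bound exceeds $\alpha$ for small $\varepsilon$. □

**4. A convexity lemma and an upper FDR bound.** When few hypotheses are rejected, the FDP need not concentrate. We shall show instead that the threshold is determined, up to a small error, by a decreasing sequence of convex sets. The obstacle is that the conditional mean of $\hat M$ might touch the level $L$ without crossing it. The first lemma rules this out, with constants that do not depend on the dimension.

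LEMMA 4.1. *Let $L>1$ and let $\xi$ be standard normal in $\mathbb R^n$. Consider at most $m$ pairs $(\mu_i,v_i)$, where $\mu_i\in\mathbb R$ and $v_i$ is a unit vector. Put*

$$y_i=v_i\cdot\xi,\quad x_i(u)=\frac{\mu_i+sy_i-u}{\sigma},\quad b(u)=m\bar\Phi(u),\quad M(u)=\frac1{b(u)}\sum_i\Phi(x_i(u)).$$

*Let $z\ge z_*(\sigma,L)$, $\delta=z^{-1/2}$ and $\omega=\exp(-z^{1/4})$. Then there is a closed convex set $K$ such that, with probability at least $1-z^{-2}$,*

$$\xi\in K\ \Longrightarrow\ \max_{[z,z+\delta]}M\le L-\omega,\qquad\quad \xi\notin K\ \Longrightarrow\ \max_{[z,z+2\delta]}M\ge L+\omega .\tag{4.1}$$

PROOF. Positive constants $c,C$ depend only on $\sigma$ and $L$, and $z$ is large. Call a quantity *negligible* if it is at most $C\exp(-cz^{1/4})$. Multiplication by a power of $z$ preserves this property. Put $I=[z,z+\delta]$. By (G1), $b(u+\delta)\le e^{-\sqrt z}b(u)$ for $u\ge z$.

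*Step 1: Removal of extreme means.* If $\mu_i>2z$, then $x_i(z+2\delta)\ge0$ except with probability at most $\bar\Phi(z-1)$. Suppose there are at least $4(L+1)b(z+2\delta)$ such indices. By Markov's inequality, $M(z+2\delta)\ge L+1$ outside an event of negligible probability, so $K=\varnothing$ works. Otherwise these indices contribute at most $4(L+1)e^{-\sqrt z}$ to $M$ on $I$.

The maximal contribution on $I$ of the indices with $\mu_i<-2z$ has mean at most $\bar\Phi(3z)/\bar\Phi(z+\delta)\le e^{-z^2}$.

Deleting both kinds of indices lowers $M$. On $I$ it lowers $M$ by at most $\omega$, except with negligible probability. We may therefore assume $|\mu_i|\le2z$, provided that we prove the first implication in (4.1) with $L-2\omega$.

*Step 2: The convex set.* Let $g=\Phi$ on $(-\infty,0]$ and $g(x)=1/2+\phi(0)x$ for $x>0$. Then $g$ is convex and $0\le g(x)-\Phi(x)\le x_+$. Define

$$\tilde M(u,\xi)=\frac1{b(u)}\sum_ig(x_i(u)),\qquad F(\xi)=\max_{u\in I}\tilde M(u,\xi),\qquad K=\{F\le L-2\omega\}.$$

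The function $F$ is convex, and the first implication holds. Let $B$ be the event that

$$\xi\notin K,\qquad \max_{[z,z+2\delta]}M<L+\omega,\qquad \sum_iy_i\mathbf 1_{\{y_i>2z\}}\le e^{-z}b(z+\delta).$$

The last condition fails with negligible probability by Markov's inequality. It remains to show that $P(B)$ is negligible.

If $x_i(u)>-2$, then $x_i(u+\delta)>-3$. Hence, on $B$ and for $u\in I$,

$$|\{i:x_i(u)>-2\}|\le(L+1)b(u+\delta)/\Phi(-3)\le Ce^{-\sqrt z}b(u).\tag{4.2}$$

Since $x_i(u)\le(z+sy_i)/\sigma$, it follows that $\tilde M-M\le Cze^{-\sqrt z}\le\omega$ on $I$. Let $u^*$ be the smallest maximizer of $\tilde M(\cdot,\xi)$ on $I$. On $B$ we thus have

$$L-2\omega<F(\xi)\le L+2\omega,\qquad M(u^*)\ge L-3\omega .\tag{4.3}$$

*Step 3: Reduction to a fixed $u$.* Put

$$\psi(x)=\Phi(x)+\Phi(-2z),\qquad \pi_i(u)=\psi(x_i(u))/b(u),\qquad S=\sum_i\pi_i .$$

Mills' ratio gives $\phi(x)\le Cz\psi(x)$ and $|x|\phi(x)\le Cz^2\psi(x)$ for all $x$. For $u\in[z,z+2\delta]$, each $\log\pi_i$ is therefore $Cz$-Lipschitz in $(u,\xi)$. Moreover,

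$$M\le S\le M+e^{-z^2},\qquad |M''|\le Cz^2S ,$$

where primes on $M$ denote derivatives in $u$.

Choose at most $z^4$ points of $I$ such that every point of $I$ is within $z^{-4}$ of one of them. Fix one such point $u$, and let $B_u=B\cap\{|u^*-u|\le z^{-4}\}$. It suffices to show that $P(B_u)$ is negligible.

On $B_u$ we have $M(u^*+z^{-4})-M(u^*)\le4\omega$. The derivative bounds and (4.3) yield

$$S(u)\le L+1,\qquad M(u)=L+O(z^{-3}),\qquad M'(u)\le Cz^{-2}\qquad\text{on }B_u.\tag{4.4}$$

We shall contradict the last inequality. From now on $b,x_i,\pi_i,S$ are evaluated at $u$ unless stated otherwise.

*Step 4: The weighted directions are almost orthogonal.* Put

$$q_i=\sum_j\pi_j(v_i\cdot v_j)^2,\qquad Q=\sum_i\pi_iq_i,\qquad\theta=\omega^{1/4}.$$

Suppose that $B_u$ occurs and $q_i\ge\theta$. If $-2z\le x_j(u^*)\le-2$, then $g''(x)=|x|\phi(x)\ge c\psi(x_j(u^*))$ for $|x-x_j(u^*)|\le1/z$. By (4.2), all other indices have total weight $\sum\pi_j(u^*)\le Ce^{-\sqrt z}$. Since also $\pi_j(u^*)\ge\pi_j/2$, we obtain

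$$F(\xi+\theta v_i)+F(\xi-\theta v_i)-2F(\xi)\ge c\theta^2(q_i-Ce^{-\sqrt z})>8\omega .$$

By (4.3), $\xi$ then belongs to

$$D_i=\{\xi:F(\xi)\le L+2\omega<\max_\pm F(\xi\pm\theta v_i)\}.$$

Because $F$ is convex, $D_i$ meets each line parallel to $v_i$ in a set of length at most $2\theta$.

Fix such a line, parametrized by $y=y_i$, and take a point with $S\le L+1$. Consider the interval of length $1/z$ that starts there and points towards $y=0$. On this interval $S\le C$, and $\pi_i\phi(y)$ is at least $c$ times its initial value. So the initial value is at most $Cz\int\pi_i\phi(y)\mathbf 1_{\{S\le C\}}\,dy$. Integrating over $D_i$, and then over the lines, gives

$$\mathbb E[\pi_i;\,D_i,\,S\le L+1]\le Cz\theta\,\mathbb E[\pi_i;\,S\le C].$$

The sum of the right-hand sides over $i$ is at most $Cz\theta$. Since $Q\le\theta S+S\sum_i\pi_i\mathbf 1_{\{q_i\ge\theta\}}$, we get $\mathbb E[Q;B_u]\le Cz\theta$. Consequently $P(B_u\setminus G)$ is negligible, where

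$$G=\{Q\le\theta^{1/2},\ S\le L+1\}.$$

For any coefficients with $|a_i|\le\pi_i$, expansion of the squares and the Cauchy–Schwarz inequality give

$$\Big|\sum_ia_iv_i\Big|^2\le SQ^{1/2},\qquad\Big\|\sum_ia_iv_iv_i^{\mathsf T}\Big\|_{\rm HS}^2\le Q .\tag{4.5}$$

*Step 5: A formula for $M'(u)$.* Let $\xi'$ be a standard normal variable. Define

$$k_i(x)=\mathbf 1_{\{x\ge u-\mu_i\}}\frac{\beta(u-\mu_i)}{\beta(x)},\qquad h_i(y)=s\,\mathbb E\,k_i(sy+\sigma\xi').$$

Since $0\le k_i\le1$, we have $0\le h_i(y_i)\le\Phi(x_i)$ and

$$|h_i'(y_i)|\le C\,\mathbb E[|\xi'|;\,\xi'\ge-x_i]\le Cz\psi(x_i),$$

where the expectation is over $\xi'$ only.

By (G1), the distribution $xk_i-k_i'$ equals $\beta(u-\mu_i)\mathbf 1_{\{x\ge u-\mu_i\}}$ minus the unit mass at $u-\mu_i$. Integration by parts in $\xi'$ shows that $yh_i(y)-h_i'(y)$ is the integral of this distribution against the $N(sy,\sigma^2)$ density. Therefore

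$$y_ih_i(y_i)-h_i'(y_i)=\beta(u-\mu_i)\Phi(x_i)-\phi(x_i)/\sigma .$$

With $U=b^{-1}\sum_ih_i(y_i)v_i$ and $\gamma_i=\beta(u)-\beta(u-\mu_i)$, this gives

$$M'(u)=\mathcal DU+b^{-1}\sum_i\gamma_i\Phi(x_i).\tag{4.6}$$

Let $\chi_0:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi=\chi_0(Q/\theta^{1/2})\chi_0(S/(L+1))$. Since $\log Q$ and $\log S$ are $Cz$-Lipschitz, $|\nabla\chi|\le Cz$. By (4.5), both $|\chi U|$ and $\|\nabla(\chi U)\|_{\rm HS}$ are everywhere at most $Cz\theta^{1/8}$. On $G$ we have $\mathcal DU=\mathcal D(\chi U)$. Thus (G3) shows that $P(G,\,|\mathcal DU|>z^{-2})$ is negligible.

*Step 6: The last term in (4.6) is positive.* Put $r_i=(1-u\gamma_i)_+\le Cz^2$ and $T=b^{-1}\sum_ir_ig(x_i)$. Then $T$ is convex in $\xi$, and

$$b^{-1}\sum_i\gamma_i\Phi(x_i)\ge(M(u)-T)/u .\tag{4.7}$$

We claim that $\mathbb ET\le1+o(1)$ as $z\to\infty$. By (G1), $r_i>0$ implies $\mu_i\le2/u$. If $\mu_i\le0$, then $\gamma_i\ge\mu_i$, so

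$$r_i\bar\Phi(u-\mu_i)/\bar\Phi(u)\le(1-u\mu_i)e^{u\mu_i}\le1 .$$

If $0<\mu_i\le2/u$, the same calculation holds up to an error $o(1)$, uniformly in $\mu_i$. Furthermore, $\mathbb E\Phi(x_i)=\bar\Phi(u-\mu_i)$. For $\mu_i\le2/u$ we have

$$\mathbb E[g(x_i)-\Phi(x_i)]\le C\phi\big((u-2/u)/s\big)=o(z^{-2}\bar\Phi(u)),$$

because $s<1$. This proves the claim.

Let $A=G\cap\{T\ge(1+L)/2\}$, and suppose it is nonempty. Since $g'\le Cz\psi$, (4.5) gives $|\nabla T|\le Cz^3\theta^{1/8}$ on $A$. By convexity,

$$T(\xi)\ge(1+L)/2-Cz^3\theta^{1/8}\operatorname{dist}(\xi,A)\qquad\text{for all }\xi .$$

Taking expectations yields $\mathbb E\operatorname{dist}(\xi,A)\ge cz^{-3}\theta^{-1/8}$. So $P(A)$ is negligible by (G4).

Outside an event of negligible probability, (4.6) and (4.7) now give $M'(u)\ge(L-1)/(3z)$ on $B_u$. This contradicts (4.4). Hence $P(B_u)$ is negligible. □

In the next two lemmas, $\xi$ is a standard normal vector, $v$ is a unit vector, and $Y=s\,v\cdot\xi+\sigma\xi'$ with $\xi'$ standard normal and independent of $\xi$. Put

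$$w(u,y)=\Phi((sy-u)/\sigma)/\bar\Phi(u).$$

Then $w(u,v\cdot\xi)$ is the density of the law of $\xi$ given $Y\ge u$, relative to its unconditional law.

LEMMA 4.2. *Let $A$ be closed and convex with $P(\xi\in A)\ge\varepsilon$. Let $z'>z\ge0$ and $\bar\Phi(z)\le\varepsilon/2$. Then*

$$\mathbb E[w(z',v\cdot\xi)-w(z,v\cdot\xi);\,\xi\in A]\le\frac2\varepsilon(z'-z)\big\{\phi(z)+|\mathbb E[Y;\xi\in A]|\big\}.$$

PROOF. The function $\varphi(x)=P(\xi\in A\mid Y=x)$ is smooth, positive and at most $1$. It is log-concave by (G2). Suppose $x\ge z$ and $\varphi'(x)>0$. Then $(\log\varphi)'\ge\varphi'(x)$ on $(-\infty,z]$, so

$$\frac\varepsilon2\varphi'(x)\le\mathbb E[\varphi'(Y);Y\le z]=\varphi(z)\phi(z)+\mathbb E[Y\varphi(Y);Y\le z]\le\phi(z)+\mathbb E[Y;\xi\in A].$$

The law of $Y$ given $Y\ge u$ is that of $Y_u=\bar\Phi^{-1}(\upsilon\bar\Phi(u))$, where $\upsilon$ is uniform on $(0,1)$. Here $dY_u/du=\beta(u)/\beta(Y_u)\in(0,1]$. The left-hand side of the assertion equals $\mathbb E[\varphi(Y_{z'})-\varphi(Y_z)]$, and the bound follows. □

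LEMMA 4.3. *For large $z_0$ there is a function $w^*\ge0$, with $\int w^*\phi\to0$ as $z_0\to\infty$, such that*

$$w(u,y)\le(1+Cz_0^{-1/4})\,w(z,y)+w^*(y)\qquad\text{for }z\ge z_0,\ z\le u\le z+4z^{-1/2},\ y\in\mathbb R .$$

PROOF. If $|y-sz|\le z^{1/4}$, then (G1) gives

$$\partial_u\log w(u,y)=\beta(u)-\sigma^{-1}\beta((u-sy)/\sigma)=O(z^{1/4}),$$

and the first term suffices. Otherwise $|y-su|\ge u^{1/4}/2$. So we may take

$$w^*(y)=\sup\{w(u,y):u\ge z_0,\ |y-su|\ge u^{1/4}/2\}.$$

Given $Y=x$, the variable $v\cdot\xi$ is $N(sx,\sigma^2)$. Also $\mathbb E[e^{Y-u}\mid Y\ge u]\le2$ for $u\ge2$. Hence $\phi(y)w(u,y)\le Ce^{-|y-su|}$. In the supremum, $|y-su|\ge\max\{z_0^{1/4}/2,\,c|y|^{1/4}\}$. This gives the assertion on $\int w^*\phi$. □

THEOREM 4.1. *Let $\rho$ be regular with slope $a<1$, and let $\Lambda_n=o(n/\log n)$. Consider a sequence of mean vectors and of matrices in $\mathcal C_n(\Lambda_n)$ along which $R/n\to0$ in probability. Then*

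$$\mathrm{FDR}\le a\,n_0/n+o(1).$$

PROOF. Since $\Sigma-\sigma^2I$ is positive semidefinite, we can write

$$X_i=\mu_i+s\,v_i\cdot\xi+\sigma\xi_i',$$

with unit vectors $v_i$ and independent standard normal vectors $\xi,\xi'$. Given $\xi$, the $p$-values are independent. We apply Lemma 4.1 with $L=1/a$, $m=dn$ and the pairs $(e\mu_i,ev_i)$, $e\in\mathcal E$. Then $M(u)=\mathbb E[\hat M(u)\mid\xi]$.

Fix $\varepsilon>0$ and a large $z_0$. Define

$$\delta_k=z_k^{-1/2},\qquad z_{k+1}=z_k+\delta_k,\qquad\omega_k=\exp(-z_k^{1/4}).$$

Let $K_k$ be the convex set belonging to $z_k$, and put $A_k=K_0\cap\dots\cap K_k$. Let $k_n$ be the first $k$ with $b(z_k+2\delta_k)<\exp(\sqrt{z_k})$. Then $z_{k_n}=O(\sqrt{\log n})$. For large $n$, (G1) gives $b(z_{k_n}+4\delta_{k_n})<\exp(-\sqrt{z_0})<n\alpha_{1:n}$. Thus

$$R\ge1\ \Longrightarrow\ Z\le z_{k_n}+4\delta_{k_n}.\tag{4.8}$$

*Location of the threshold.* Let $k<k_n$. We claim that, except with probability $2z_k^{-2}$,

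$$\begin{aligned}\xi\in K_k&\ \Longrightarrow\ \sup_{[z_k,z_{k+1}]}\hat M\le L-\omega_k/2,\\ \xi\notin K_k&\ \Longrightarrow\ \hat M(u)\ge L+\omega_k/2\ \text{ for some }u\in[z_k,z_k+2\delta_k].\end{aligned}\tag{4.9}$$

Indeed, $\operatorname{Var}(\hat M(u)\mid\xi)\le M(u)/b(u)$. For the second implication, apply Chebyshev's inequality at the point supplied by (4.1). For the first, apply it at $O(z_k/\omega_k)$ points between which $b$ changes by a factor of at most $1+\omega_k/(8L)$, and use monotonicity of $N$. The total error beyond that of Lemma 4.1 is at most $Cz_k\omega_k^{-3}\exp(-\sqrt{z_k})\le z_k^{-2}$. This proves the claim. Note that $\sum_kz_k^{-2}\le Cz_0^{-1/2}$.

Define a deterministic index $k^*$ and a function $J$ of $\xi$ by

$$k^*=k_n\wedge\inf\{k:P(\xi\in A_k)<\varepsilon\},\qquad J=k^*\wedge\inf\{k:\xi\notin K_k\}.$$

With probability tending to one, $R<\lambda_n$ and $Z\ge z_0$. On this event, (2.4) and the first part of (4.9) give $Z\ge z_J$.

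If $J<k_n$, then $\xi\notin K_J$ except on an event of probability less than $\varepsilon$. In that case (2.5) and the second part of (4.9) give $Z\le z_J+2\delta_J$. If $J=k_n$, we use (4.8). Consequently, except with probability $\varepsilon+Cz_0^{-1/2}+o(1)$, either $R=0$ or

$$1\le R<\lambda_n,\qquad Z\in\mathcal J=[z_J,z_J+4\delta_J].\tag{4.10}$$

*The FDR on the event (4.10).* We use the familiar leave-one-out argument (cf. [2, 5]), conditionally on $\xi$. Define $u_j$ by $d\bar\Phi(u_j)=\alpha_{j:n}$. For $i\in I_0$ and $u_j\in\mathcal J$,

$$P(p_i\le\alpha_{j:n}\mid\xi)\le\frac{\alpha_{j:n}}d\sum_ew(u_j,ev_i\cdot\xi),\qquad\frac{n\alpha_{j:n}}j\le a+C\bar\Phi(z_0).$$

By (2.3) and conditional independence, the conditional expectation of the FDP on (4.10) is at most

$$\sum_{i\in I_0}\ \sum_{j<\lambda_n:\,u_j\in\mathcal J}\frac{P(p_i\le\alpha_{j:n}\mid\xi)}jP(R^{(i)}=j\mid\xi)\le\frac{a+C\bar\Phi(z_0)}{dn}\sum_{i\in I_0}\sum_e\sup_{u\in\mathcal J}w(u,ev_i\cdot\xi).\tag{4.11}$$

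By Lemma 4.3, each supremum may be replaced by $w(z_J,ev_i\cdot\xi)$, up to errors that vanish as $z_0\to\infty$. For any unit vector $v$,

$$w(z_J,v\cdot\xi)=w(z_0,v\cdot\xi)+\sum_{k<k^*}\{w(z_{k+1},v\cdot\xi)-w(z_k,v\cdot\xi)\}\mathbf 1_{\{\xi\in A_k\}} .$$

The first term has mean $1$, and Lemma 4.2 applies to each of the others. By the Cauchy–Schwarz inequality, the vector $\mathbb E[X-\mu;\xi\in A_k]$ has norm at most $\sqrt{\Lambda_n}$. The absolute values of its coordinates therefore have average at most $\sqrt{\Lambda_n/n}$. We obtain

$$\frac1{dn}\sum_{i\in I_0}\sum_e\mathbb E\,w(z_J,ev_i\cdot\xi)\le\frac{n_0}n+\frac2\varepsilon\sum_{k\ge0}\delta_k\phi(z_k)+\frac{2z_{k_n}}\varepsilon\sqrt{\frac{\Lambda_n}n}.$$

The last term tends to zero because $\Lambda_n\log n/n\to0$. Outside (4.10) we use $\mathrm{FDP}\le1$. Letting first $n\to\infty$, then $z_0\to\infty$ and finally $\varepsilon\to0$ completes the proof. □

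**5. Asymptotic FDR control and optimality.** For $x\in(0,1)$ and $t\in[0,1]$ put

$$\zeta_\rho(x)=\frac{1-x}{1-\rho(x)}\in(0,\infty],\qquad\zeta^*(t)=\frac{\alpha}{\alpha+t(1-\alpha)} .$$

Elementary algebra gives, for $\zeta\in[0,1)$ and $t>0$,

$$\frac{\zeta t}{1-\zeta+\zeta t}\le\alpha\iff\zeta\le\zeta^*(t),\qquad\quad\zeta_\rho(x)\le\zeta^*(\rho(x))\iff\rho(x)\le f_\alpha^{-1}(x).\tag{5.1}$$

The decisive condition on the curve is

$$\min_{\lambda\wedge x\le u\le x}\zeta_\rho(u)\le\zeta^*(\rho(x))\qquad\text{for all }x\in(0,1).\tag{C}$$

It holds whenever $\rho\le f_\alpha^{-1}$, and it implies $\rho\le f_\alpha^{-1}$ on $[0,\lambda]$. In particular, (C) implies that $\rho(x)<x$ on $(0,\lambda]$, and that $a\le\alpha$ if $\rho$ is regular.

LEMMA 5.1. *Assume (C), and suppose that $\sup_t(N_0(t)-n_0t)_+/n\to0$ in probability. Then $(\mathrm{FDP}-\alpha)_+\mathbf 1_{\{R\ge\gamma n\}}\to0$ in probability for every $\gamma>0$.*

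PROOF. It suffices to consider deterministic samples along which the supremum tends to zero, $R/n\to x\ge\gamma$ and $(R-V)/n\to\tau$. Then $\limsup n_0/n\le1-\tau$. For the indices $j$ in (2.2) we have $j\le R-V+N_0(\alpha_{j:n})$. Passing to the limit gives

$$(1-\tau)(1-\rho(u))\le1-u\qquad\text{for }\lambda\wedge x\le u\le x .$$

We deduce that $1-\tau\le\zeta^*(\rho(x))$. If $x<1$, this is immediate from (C). If $\lambda<x=1$, apply (C) at points increasing to $1$. If $\lambda=x=1$, then $\tau=1$ because $\rho(1)<1$.

Finally, $\limsup V/n\le(1-\tau)\rho(x)$. Hence (5.1) yields

$$\limsup\mathrm{FDP}\le\frac{(1-\tau)\rho(x)}{\tau+(1-\tau)\rho(x)}\le\alpha .\qquad\square$$

THEOREM 5.1 (Characterization of valid curves). *Let $\Lambda_n=o(n/\log n)$, and let $\Sigma_n\in\mathcal C_n(\Lambda_n)$ be any sequence. For regular $\rho$, the following statements are equivalent:*

(a) $\displaystyle\limsup_{n\to\infty}\ \sup_{\Sigma\in\mathcal C_n(\Lambda_n)}\ \sup_{\mu\in\mathbb R^n}\mathrm{FDR}_{\mu,\Sigma}\le\alpha$.

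(b) $\displaystyle\limsup_{n\to\infty}\ \sup_{\mu\in\mathbb R^n}\mathrm{FDR}_{\mu,\Sigma_n}\le\alpha$.

(c) *Condition (C) holds.*

*The implication (b) ⇒ (c) holds without regularity.*

PROOF. Clearly (a) implies (b).

For (b) ⇒ (c) we adapt the Dirac-uniform argument of [5]. Suppose that (C) fails at $x$. Choose $\zeta<1$ with

$$\zeta^*(\rho(x))<\zeta<\min_{\lambda\wedge x\le u\le x}\zeta_\rho(u).$$

Let $\lfloor\zeta n\rfloor$ means be $0$ and the others be $n$. By Lemma 2.1, $N_0(t)/n\to\zeta t$ and $N(t)/n\to1-\zeta+\zeta t$ in probability, uniformly for $t$ bounded away from zero. Moreover, $1-\zeta+\zeta\rho(u)>u$ in a neighborhood of $[\lambda\wedge x,x]$. The definition of the test gives $R/n\ge x-o_P(1)$. Hence

$$\liminf_n\mathrm{FDR}\ge\frac{\zeta\rho(x)}{1-\zeta+\zeta\rho(x)}>\alpha,$$

and (b) fails.

For (c) ⇒ (a), consider any sequence of parameters along which the FDR converges. If (2.6) holds, then Lemma 2.1 and Theorem 4.1 show that the limit is at most $a\le\alpha$.

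Otherwise there is an $\varepsilon>0$ such that, along a subsequence, at least $\varepsilon n$ indices satisfy $\max_ee\mu_i\ge\varepsilon$. Then $\mathbb E\hat M(u)\ge\varepsilon\bar\Phi(u-\varepsilon)/(d\bar\Phi(u))$, and this bound tends to infinity with $u$. Since $\rho(x)\sim ax$, there is a $\gamma\in(0,\lambda/2)$ with $\mathbb EN(\rho(2\gamma))\ge3\gamma n$ along the subsequence. Lemma 2.1 and (2.1) give $P(R\ge\gamma n)\to1$. By Lemma 5.1, the limit is again at most $\alpha$. □

REMARK 5.1. For regular $\rho$, condition (C) also characterizes asymptotic control in the model of [5]. There the null $p$-values are independent and uniform, and the other $p$-values are independent of them but otherwise arbitrary. Necessity follows as above from Dirac-uniform configurations. For sufficiency, let $\gamma<\lambda$. Then (2.3) and $R^{(i)}\ge R$ give

$$\mathbb E[\mathrm{FDP};R<\gamma n]\le(a+C\gamma)P(R<\gamma n).$$

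Lemma 5.1 gives $\mathbb E[\mathrm{FDP};R\ge\gamma n]\le\alpha P(R\ge\gamma n)+o(1)$. Add the two bounds and let $\gamma\to0$.

We can now state the main result. Given a sequence $(\Sigma_n)$, call a test *valid* if it satisfies statement (b) of Theorem 5.1.

THEOREM 5.2 (Sharp range and optimality of the AORC).

(i) *Every AORC test, and also the LSU test, satisfies*

$$\limsup_{n\to\infty}\ \sup_{\Sigma\in\mathcal C_n(\Lambda_n)}\ \sup_{\mu\in\mathbb R^n}\mathrm{FDR}_{\mu,\Sigma}\le\alpha\qquad\text{if and only if}\qquad\frac{\Lambda_n\log n}{n}\to0 .$$

*For the remaining parts, let $\Lambda_n=o(n/\log n)$ and $\Sigma_n\in\mathcal C_n(\Lambda_n)$.*

(ii) *Every valid test, regular or not, has $\rho\le f_\alpha^{-1}$ on $[0,\lambda]$. If in addition $\rho\ge f_\alpha^{-1}$ on some interval $[\lambda,x]$, then $\rho=f_\alpha^{-1}$ on that interval.*

(iii) *For every sample, the rejections of a valid step-up test are contained in those of the truncated AORC test with $\kappa=\rho(1)$, which is itself valid.*

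(iv) *Fix $\kappa\in(0,1)$ and a valid step-up test. Along any sequence of means with $\liminf n_0/n>\zeta^*(\kappa)$, its rejections are contained in those of the AORC test truncated at $\kappa$, with probability tending to one.*

PROOF. The tests in (i) are regular with slope $\alpha$ and satisfy (C). Theorem 5.1 gives sufficiency. Theorem 3.1, applied along a subsequence on which $\Lambda_n\ge cn/\log n$, gives necessity.

A valid test satisfies (C), which gives the first assertion of (ii). Suppose that $\rho\ge f_\alpha^{-1}$ on $[\lambda,x]$. For $\lambda\le u\le x'<x$ we then have

$$\zeta_\rho(u)\ge1-(1-\alpha)u\ge1-(1-\alpha)x'=\zeta^*(f_\alpha^{-1}(x')).$$

Since $\zeta^*$ is strictly decreasing, (C) forces $\rho(x')\le f_\alpha^{-1}(x')$. Continuity completes (ii). Part (iii) follows from (i) and (ii).

For (iv), let $t=\rho(R/n)\le\rho(1)<1$ be the threshold of the given test. By (ii) and Lemma 2.1,

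$$f_\alpha(t)\le R/n\le1-(1-t)n_0/n+o_P(1).$$

Since $1-f_\alpha(t)=(1-t)\zeta^*(t)$, it follows that $n_0/n\le\zeta^*(t)+o_P(1)$. Hence $t<\kappa$ with probability tending to one. On this event $p_{R:n}\le f_\alpha^{-1}(R/n)\wedge\kappa$ whenever $R\ge1$, so the truncated test rejects at least $R$ hypotheses. □

EXAMPLE 5.1. After Theorem 5.5 of [5], the question is left open whether a valid curve can cross the AORC on the step-down part. It can. Let $\lambda\le x_1=1/(1+\alpha)$ and $\rho(x)=\alpha x$ on $[0,x_1]$. Then $\zeta_\rho(x_1)=\alpha\le\zeta^*(t)$ for all $t$. So (C) holds for every continuation of $\rho$ to $[0,1]$, including continuations that exceed $f_\alpha^{-1}$. By Remark 5.1, this applies in the model of [5] as well.

**6. Concluding remarks.** The largest eigenvalue is at most the largest absolute row sum. Theorem 5.2 therefore covers stationary sequences whose spectral density is bounded away from zero and whose autocorrelations satisfy Berman's condition $r_k\log k\to0$ [3]. This includes long-range dependence with any polynomial rate of decay. It also covers independent blocks of size $o(n/\log n)$, with arbitrary correlations inside the blocks subject to the lower eigenvalue bound. The necessity in Theorem 5.2(i) concerns the class $\mathcal C_n(\Lambda_n)$. Particular matrices with larger eigenvalues may still allow control [2].

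We have not been able to remove the lower eigenvalue bound for the tests themselves. It can be avoided by randomization. Let $\Sigma_n$ be any correlation matrices, possibly singular, with largest eigenvalue at most $\Lambda_n=o(n/\log n)$. Apply the test to $\sqrt{1-\sigma^2}\,X+\sigma\xi'$, where $\xi'$ is independent standard normal noise. The hypotheses are unchanged, and the new correlation matrix lies in $\mathcal C_n(\Lambda_n)$. Theorem 5.1 thus applies for each fixed $\sigma$. By a diagonal argument, it also applies for some sequence $\sigma_n\to0$.

Finally, our proof requires $\lambda>0$, although $\lambda$ may be arbitrarily small. It does not cover the pure step-down test, whose stopping events are unions rather than intersections of approximately convex sets. That test never rejects more hypotheses than a step-up-down test with the same critical values.
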